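\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\avg}{avg}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Polytope Scheduling with Groups:\\ A Short Proof of the Optimal Non-Clairvoyant Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lindermayr, Liu, and Megow proved that polytope scheduling with weighted group completion times admits an $\bigO(\log g)$-competitive non-clairvoyant algorithm, where $g$ is the maximum group size. Their analysis combines dual fitting, Lagrange multipliers, weighted medians, and a factor-revealing linear program.

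We give an elementary proof that needs none of these tools. It compares their algorithm directly with an optimal schedule, using two lemmas of a few lines each and the inequality of arithmetic and geometric means. The proof covers release times and lowers the competitive ratio from $32H_g$ to $4H_g$, where $H_g$ is the $g$th harmonic number. We also give a self-contained proof that no deterministic algorithm beats $H_g/4$.
\end{abstract}

\section{Introduction}

In many scheduling problems, jobs form groups, and a group is useful only once its last job is done. Examples are the tasks of an order on unrelated machines, the flows of a coflow, and the transfers at one disk in data migration. Lindermayr, Liu, and Megow~\cite{LLM25} treat the preemptive versions of these problems in a single model and determine the order of its best non-clairvoyant competitive ratio. This note simplifies the proof of that result.

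The model is the \emph{polytope scheduling problem with group completion times} (PSP-G). An instance has a set $J$ of $n$ jobs with sizes $p_j\ge 0$ and release times $r_j\ge 0$, a family $\ms$ of non-empty, possibly overlapping groups $S\subseteq J$ with weights $w_S>0$, and a bounded packing polytope
\[
  \cP=\{y\in\mathbb{R}^n_{\ge 0}\mid By\le \mathbf{1}\},\qquad B\in\mathbb{Q}_{\ge 0}^{D\times n}.
\]
A schedule specifies rates $y(t)\in\cP$ for all $t\ge 0$, with $y_j(t)=0$ for $t<r_j$. Job $j$ completes at the first time $C_j\ge r_j$ with $\int_0^{C_j}y_j(t)\dd t\ge p_j$, and group $S$ completes at $C_S:=\max_{j\in S}C_j$. The cost of the schedule is $\sum_{S\in\ms}w_SC_S$. Jobs outside all groups do not affect the cost, so we assume that there are none.

A \emph{non-clairvoyant} algorithm learns at time $r_j$ the column of $B$ that belongs to $j$, the groups containing $j$, and their weights. It learns $p_j$ only when $j$ completes. It is $\alpha$-competitive if its cost $\alg$ never exceeds $\alpha$ times the offline optimum $\opt$. Throughout, we write
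\[
  g:=\max_{S\in\ms}|S| \qquad\text{and}\qquad H_g:=\sum_{k=1}^g\frac1k\le 1+\ln g .
\]

\subsection{Our Results}

\begin{table}[tb]
  \caption{Competitive ratios of deterministic non-clairvoyant algorithms for PSP-G.}\label{table:results}
  \centering
  \begin{tabular}{lrr}
    \toprule
    & earlier work & this note\\
    \midrule
    upper bound & $32H_g$~\cite{LLM25} & $4H_g$\\
    upper bound for $g=1$ & $4$~\cite{JLZ26a} & $4$\\
    lower bound & $\Omega(\log g)$~\cite{SWW95,LLM25} & $H_g/4$\\
    \bottomrule
  \end{tabular}
\end{table}

We prove the main online result of~\cite[Theorem~1]{LLM25} in the following form; see Table~\ref{table:results} for a comparison.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
  PSP-G has a deterministic non-clairvoyant algorithm with competitive ratio at most $4H_g=\bigO(\log g)$, even with arbitrary release times.
\end{restatable}

The algorithm is that of~\cite{LLM25}: Proportional Fairness (PF), with the weight of each group shared equally by its unfinished jobs. Our contribution is the analysis. Call a group \emph{late} if it is still unfinished at $H_g$ times its optimal completion time. We bound the relative speeds $y_j(t)/p_j$ in late groups from two sides. Their reciprocals are small on average, because PF could have chosen the time average of an optimal schedule. The speeds themselves have a small integral, because each job is processed only once. A number and its reciprocal cannot both be small, so groups cannot stay late for long.

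This argument works directly in continuous time and relies on no earlier scheduling result. It replaces the time-indexed relaxation of~\cite{LLM25}, its three families of dual variables, and the weighted median that defines them. The factor-revealing LP of~\cite{LLM25} and its dual are replaced by sorting the jobs of a group.

To keep the claim of optimality self-contained as well, we include a direct proof of the lower bound.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
  For every $g\ge1$, no deterministic non-clairvoyant algorithm for PSP-G has a competitive ratio below $H_g/4$ on instances with maximum group size $g$. This holds without release times and for any prescribed number of groups.
\end{restatable}

\subsection{Details on Prior Work}

\paragraph{Polytope Scheduling without Groups.}
PF goes back to Nash~\cite{Nas50}, and its optimality condition, our inequality~\eqref{eq:fair}, is the classical definition of proportionally fair rates~\cite{KMT98}. Im, Kulkarni, and Munagala~\cite{IKM18} introduced polytope scheduling and proved by dual fitting that PF is $\bigO(1)$-competitive for $g=1$. J\"ager, Lindermayr, and Megow~\cite{JLM26} reduced the ratio to $27$.

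The analysis closest to ours is the recent one of J\"ager, Lindermayr, and Zondervan~\cite[Theorem~1.6]{JLZ26a}, who obtain the ratio $4$ for $g=1$. They fit a dual solution to the mean-busy-time relaxation, and they treat each job according to its own normalized rate instead of splitting the jobs at a quantile. Our proof also treats each job by its own normalized rate. That principle and the constant $4$ for $g=1$ are theirs; here we handle groups and dispense with the relaxation. These authors have also used the optimality condition of PF without Lagrange multipliers, for special polytopes and for flow time~\cite{JLZ26a,JLZ26b}.

\paragraph{Group Completion Times.}
Bhimaraju, Nayak, and Vaze~\cite{BNV20} gave an $\bigO(g)$-competitive algorithm for coflows. Gupta, Kumar, and Singla~\cite{GKS21} spread the weight of a group evenly over its unfinished jobs on related machines, and their analysis ranks these jobs in dyadic classes. For general polytopes, the only earlier proof of an $\bigO(\log g)$ ratio that we know is the one in~\cite{LLM25}. From it we retain the idea of slowing down the optimum by a factor $\Theta(H_g)$, and the harmonic estimate stated as Lemma~\ref{lem:progress}. We prove this estimate by the counting argument familiar from greedy set cover~\cite{Chv79}.

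\paragraph{Lower Bounds.}
Shmoys, Wein, and Williamson~\cite{SWW95} proved a logarithmic lower bound for the makespan on related machines, and~\cite{LLM25} derives the bound for PSP-G from it. Our instance is a smoothed version of theirs, in which the $k$th largest job has size $1/\sqrt{k}$.

\section{A Short Analysis for Non-Clairvoyant PSP-G}\label{sec:analysis}

Let $U(t):=\{j\mid r_j\le t<C_j\}$ be the set of active jobs in the algorithm's schedule. Jobs of size zero are never active. Put $S(t):=S\cap U(t)$ and $\ms(t):=\{S\in\ms\mid S(t)\ne\emptyset\}$, and write $\avg_{j\in A}x_j:=\frac{1}{|A|}\sum_{j\in A}x_j$. At time $t$, the algorithm uses the rates $y(t)$ that solve
\begin{equation}
  \max\ \sum_{S\in\ms(t)} w_S\avg_{j\in S(t)}\log y_j
  \qquad\text{s.t.}\qquad y\in\cP,\quad y_j=0\ \text{ for } j\notin U(t). \tag{PF}\label{PF}
\end{equation}
This is PF with the virtual job weights $\sum_{S\ni j}w_S/|S(t)|$ of~\cite{LLM25}, and it does not use the job sizes. Since $\cP$ is compact and contains a strictly positive vector, the maximum is attained and $y_j(t)>0$ for all $j\in U(t)$. The rates change only at releases and completions. Hence all jobs complete, and $\alg$ is finite.

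We need one consequence of optimality:
\begin{equation}\label{eq:fair}
  \sum_{S\in\ms(t)} w_S\avg_{j\in S(t)}\frac{z_j}{y_j(t)}\ \le\ \sum_{S\in\ms(t)} w_S
  \qquad\text{for all } z\in\cP .
\end{equation}
To see this, set the coordinates of $z$ outside $U(t)$ to zero. The segment from $y(t)$ to $z$ is then feasible for~\eqref{PF}, so the derivative of the objective at $y(t)$ in direction $z-y(t)$ is at most $0$. This derivative is the left side of~\eqref{eq:fair} minus the right side.

Now fix an optimal schedule $y^*$ with group completion times $C_S^*$, and abbreviate $H:=H_g$. We say that $S$ is \emph{late} during the possibly empty interval
\[
  L_S:=\{t\mid HC_S^*\le t<C_S\}.
\]
For $t\in L_S$, all jobs of $S$ have been released because $t\ge C_S^*$. Thus $S(t)=\{j\in S\mid C_j>t\}$, and this set is non-empty. Also $t>0$, since a job in $S(t)$ has positive size and so $C_S^*>0$. Finally, define the \emph{speed} of an active job as
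\[
  v_j(t):=\frac{y_j(t)}{Hp_j}.
\]

The first lemma shows that jobs in late groups are not too slow.

\begin{lemma}\label{lem:fair}
  $\displaystyle\sum_{S\in\ms} w_S\int_{L_S}\avg_{j\in S(t)}\frac{1}{t\,v_j(t)}\dd t\le\alg$.
\end{lemma}

\begin{proof}
  Fix $t>0$. The average $z:=\frac{H}{t}\int_0^{t/H}y^*(s)\dd s$ lies in $\cP$ by convexity. If $S$ is late at time $t$, then $y^*$ completes $S$ by time $t/H$. So every $j\in S(t)$ has $z_j\ge Hp_j/t$, that is, $z_j/y_j(t)\ge 1/(t\,v_j(t))$. By~\eqref{eq:fair},
  \[
    \sum_{S:\,t\in L_S} w_S\avg_{j\in S(t)}\frac{1}{t\,v_j(t)}
    \ \le\ \sum_{S\in\ms(t)}w_S\ \le\ \sum_{S:\,t<C_S}w_S .
  \]
  Integrating over $t$ turns the right side into $\sum_S w_SC_S=\alg$.
\end{proof}

The second lemma shows that they cannot be fast for long. It is the only place where the group size matters.

\begin{lemma}\label{lem:progress}
  For every group $S$, we have $\displaystyle\int_{L_S}\avg_{j\in S(t)}v_j(t)\dd t\le 1$.
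\end{lemma}

\begin{proof}
  Sort the jobs of $S$ by non-increasing completion time $C_j$. Whenever $t\in L_S$ and the $k$th job belongs to $S(t)$, so do the first $k-1$, and hence $|S(t)|\ge k$. The speed of a job integrates to at most $1/H$ over the time in which it is active. So the $k$th job contributes at most $1/(kH)$ to the integral, and the total is at most $H_{|S|}/H\le1$.
\end{proof}

It remains to combine the two lemmas.

\thmUpper*

\begin{proof}
  We claim that every group $S$ satisfies
  \begin{equation}\label{eq:group}
    2C_S\ \le\ 4HC_S^*+\int_{L_S}\avg_{j\in S(t)}\frac{1}{t\,v_j(t)}\dd t .
  \end{equation}
  If $L_S$ is empty, then $C_S\le HC_S^*$ and the claim holds. Otherwise, for $t\in L_S$ and $j\in S(t)$, the inequality of arithmetic and geometric means gives
  \[
    \frac{1}{t\,v_j(t)}+C_S\,v_j(t)\ \ge\ 2\sqrt{C_S/t}.
  \]
  Average over $j\in S(t)$, integrate over $L_S$, and apply Lemma~\ref{lem:progress} to the second term. This yields
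  \[
    \int_{L_S}\avg_{j\in S(t)}\frac{1}{t\,v_j(t)}\dd t+C_S
    \ \ge\ 4C_S-4\sqrt{C_S\cdot HC_S^*}
    \ \ge\ 3C_S-4HC_S^*,
  \]
  where the last step uses $4\sqrt{ab}\le a+4b$. This proves~\eqref{eq:group}.

  Multiply~\eqref{eq:group} by $w_S$ and sum over all groups. By Lemma~\ref{lem:fair}, we get $2\,\alg\le 4H\cdot\opt+\alg$, and therefore $\alg\le 4H_g\cdot\opt$.
\end{proof}

\paragraph{Matching lower bound.}
As in~\cite{SWW95}, the adversary presents indistinguishable jobs and lets the small ones finish first.

\thmLower*

\begin{proof}
  Take a single group of weight $1$ with $g$ jobs, all released at time $0$, and let
  \[
    \cP:=\Big\{y\in\mathbb{R}^g_{\ge0}\ \Big|\ \sum_{j\in A}y_j\le\big\lfloor 2\sqrt{|A|}\big\rfloor\ \text{ for all non-empty } A\subseteq J\Big\}.
  \]
  The job sizes will be $q_k:=1/\sqrt{k}$ for $k=1,\dots,g$, in some order. Put $q_{g+1}:=0$. Any $m$ of these sizes sum to at most $\sum_{k\le m}q_k\le 2\sqrt m-1\le\lfloor2\sqrt m\rfloor$. So the vector of sizes lies in $\cP$, and $\opt\le1$.

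  While $m$ jobs are unfinished, the adversary waits until one of them has received $q_m$ units of work and declares that job complete. In case of a tie, it picks just one job. If this moment never comes, the algorithm is not competitive. Because $q_g<\dots<q_1$, these answers are consistent with a fixed instance. While $m$ jobs are unfinished, none of them has received more than $q_m$.

  Say that the work which takes a job from $q_{k+1}$ to $q_k$ has \emph{level} $k$, and give it a value of $1/(2\sqrt k)$ per unit. While $m$ jobs are unfinished, they receive only work of levels $k\ge m$, at a total rate of at most $2\sqrt m$. So the algorithm gains value at rate at most $1$. Exactly $k$ jobs pass through level $k$, which gives
  \[
    \alg\ \ge\ \sum_{k=1}^g\frac{k\,(q_k-q_{k+1})}{2\sqrt k}
    \ =\ \frac12+\frac12\sum_{k=1}^{g-1}\bigg(1-\sqrt{1-\frac{1}{k+1}}\bigg)
    \ \ge\ \frac12+\frac14\sum_{k=1}^{g-1}\frac1{k+1}\ \ge\ \frac{H_g}{4}.
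  \]
  Here we used $1-\sqrt{1-x}\ge x/2$ for $x\in[0,1]$.

  For $N$ groups, take the product of $N$ copies of $\cP$ and run the adversary in each copy. Then $\opt\le N$ and $\alg\ge NH_g/4$.
\end{proof}

\paragraph{Release times.}
Two arrival models are considered in~\cite{LLM25}: each group arrives as a whole, or the groups are known in advance and their jobs arrive individually. Theorem~\ref{thm:upper} covers both. Program~\eqref{PF} refers only to active jobs, so the algorithm need not know $g$ or whether a group will receive further jobs.

\section{Conclusion}

The logarithmic guarantee for non-clairvoyant PSP-G follows from the optimality condition of PF, a harmonic sum, and the inequality of arithmetic and geometric means. The proof never uses the matrix $B$. It therefore applies to every compact, convex, downward-closed rate region that contains a strictly positive vector. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the best deterministic competitive ratio lies between $H_g/4$ and $4H_g$, and we leave its leading constant open.

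\end{document}
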